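\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\init}{\mathit{Init}}
\newcommand{\safe}{\mathit{Safe}}
\newcommand{\reach}{\mathit{Reach}}
\newcommand{\goal}{\mathit{Goal}}
\newcommand{\pR}{\texttt{REACH}}
\newcommand{\pS}{\texttt{SAFE}}
\newcommand{\cpre}{\operatorname{CPre}}
\newcommand{\sweep}{\operatorname{Sweep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{Game Solving with Subgoals of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baier et al.\ solve reachability games given by arithmetic constraints by slicing them along subgoals. Their algorithm is guaranteed to terminate if the game has a finite bisimulation quotient whose classes are definable and respected by the interpolation procedure. We give an algorithm that needs none of these assumptions. For every interpolation procedure, it terminates if and only if the initial states are covered by a safe invariant and a chain of subgoals that all arise from one formula by changing its constants. The chain may be transfinite, and it need not be definable or computable. The key is a compression theorem that turns every such chain into a finite proof. It holds in linear integer, real and mixed arithmetic and in nonlinear real arithmetic. Consequently, reachability and parity games can be solved whenever the formulas in their fixed point iteration stay bounded in size, even if the bound is unknown and the iteration never stops. Logarithmic growth already leads to undecidability.
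\end{abstract}

\section{Introduction}

Synthesis problems for programs and controllers lead to two-player games whose states are tuples of numbers and whose moves are given by formulas. The winner of such a game is undecidable, so a basic question about any solver is on which games it is certain to halt. Baier, Coenen, Finkbeiner, Funke, Jantsch and Siber~\cite{Baier} introduced a solver for reachability games that uses Craig interpolants to find \emph{subgoals} and splits the game along them. They prove that its answers are correct. They also prove that it terminates if the game has finitely many bisimulation classes, each class is definable, and every interpolant is a union of classes.

These assumptions confine the relevant sets of states to a finite stock. In this paper we show that it is enough for the sets to have \emph{bounded size}, meaning that they arise from one formula by changing its constants. A \emph{subgoal chain} is an increasing, possibly transfinite sequence of sets, starting inside the goal, such that from each newly added non-goal state the reachability player can force a move into an earlier set. We prove that every subgoal chain of bounded size is captured by finitely many nested inductions, each along a single parameter. Nothing is assumed about how the constants change along the chain.

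It is easy to find a finite proof by enumeration when one exists. The work lies in showing that a bound on the size of the individual subgoals forces one to exist. Our contributions are as follows:
\begin{itemize}
\item We prove the compression theorem for linear integer, real and mixed arithmetic and for nonlinear real arithmetic (Theorem~\ref{thm:compress}).
\item We give a partially correct algorithm and determine exactly when it terminates, independently of the interpolation procedure (Theorem~\ref{thm:main}). It terminates whenever the algorithm of~\cite{Baier} does for \emph{some} choice of interpolants, and whenever the attractor stages have bounded size (Corollary~\ref{cor:cases}). The latter guarantee extends to parity games (Theorem~\ref{thm:parity}).
\item We show that the algorithm solves a linear game that has no semialgebraic memoryless winning strategy, and that bounded size cannot be relaxed to logarithmic size (Section~\ref{sec:cases}).
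\end{itemize}
The results concern termination. We give no bound on the running time and no implementation.

\medskip
\textbf{Related Work.}
De Alfaro, Henzinger and Majumdar~\cite{AHM} give structural conditions, including a finite bisimulation quotient, under which symbolic fixed point iteration stops after finitely many steps. Farzan and Kincaid~\cite{FK} solve truncations of a linear game with increasing horizon. Other guarantees are relative to the existence of a proof of a prescribed form. The fixed point solver of Unno et al.~\cite{Unno} is relatively complete in this sense. Chatterjee et al.~\cite{Chatterjee} give a semi-complete method, with a running time bound, for games that have polynomial ranking certificates and strategies. The sublevel sets of such a certificate yield a subgoal chain of bounded size, so our termination guarantee includes these games.

Our induction rule is a form of attractor acceleration, introduced by Heim and Dimitrova~\cite{HD24,HD26}. It is closest to the method of Maderbacher and Dimitrova~\cite{MD}, who infer parametric patterns from attractor steps, check progress along them, and compose the results. We claim no novelty for the rule. To our knowledge, its completeness for chains of bounded size is new. Monniaux~\cite{Monniaux} uses quantifier elimination to compute the least invariant in a given template. This approximates a least fixed point from above without certifying that the result is exact. The use of fair enumeration to make predicate discovery complete goes back at least to Jhala and McMillan~\cite{JM}.

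\section{Motivating Example}\label{sec:example}

A customer (\pR) waits at an office run by a clerk (\pS). The customer holds a \emph{ticket} $(x,y)\in\R_{\ge0}^2$ and is served when $x<1$. In each round the clerk must advance the ticket, either to $(x,y-1)$ if $y\ge1$, or to $(x-1,y')$ for any $y'\ge0$. The clerk then adds an arbitrary second ticket and lays the two on the desk in either order. The customer picks one, and the next round begins. This \emph{ticket game} is definable in linear real arithmetic. We let every state be initial.

The customer wins by picking a ticket for which $(\lfloor x\rfloor,\lfloor y\rfloor)$ is lexicographically least. The attractor needs $\omega^2$ steps to discover this, and the algorithm of~\cite{Baier} diverges for every choice of interpolants (Proposition~\ref{prop:source}). Moreover, no memoryless winning strategy can be described by polynomial inequalities (Proposition~\ref{prop:ticket}). This rules out every proof by a semialgebraic ranking function or well-founded relation on the states.

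Each single attractor stage is nevertheless simple. It consists of the clerk's states whose ticket lies in a set $D$ and the customer's states with at least one ticket in a set $D'$. Each of $D,D'$ either contains all tickets or has the form
\[
x<i\ \lor\ (x<i+1\land y<j).
\]
Only the constants change. We will show that this fact alone guarantees termination.

\section{Preliminaries}

Throughout, $\LL$ is the first-order theory of $(\Z,+,<)$ (LIA), of $(\R,+,<,1)$ (LRA), of $(\R,\Z,+,<)$ (LIRA), or of $(\R,+,\cdot,<)$ (NRA). We put $\D=\Z$ for LIA and $\D=\R$ otherwise. These theories are decidable. They eliminate quantifiers once congruences and, for LIRA, integer parts are allowed~\cite{Weispfenning}. Variables with finite domains are encoded as numbers. We identify formulas with the sets they define. For disjoint $I$ and $A$, an \emph{interpolation procedure} returns a formula that contains $A$ and is disjoint from $I$.

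As in~\cite{Baier}, a \emph{reachability game} $\G=\langle\init,\safe,\reach,\goal\rangle$ has a definable state set $S$, which a Boolean variable divides between the players \pS{} and \pR. The formulas $\safe$ and $\reach$ describe their moves, with primed variables for the target state. \pR{} wins a play if it visits $\goal$. \pS{} wins all other plays, including those that get stuck.

Let $\cpre(U)$ consist of the \pR{} states with a successor in $U$, and the \pS{} states that have a successor and have all successors in $U$. Put
\[
\Phi(U)=U\cup\goal\cup\cpre(U),\qquad A_\beta=\Phi\Big(\bigcup_{\alpha<\beta}A_\alpha\Big).
\]
The \emph{attractor stages} $A_\beta$ are indexed by ordinals. They start at $A_0=\goal$ and eventually equal the winning region $W$ of \pR. A set $Z$ is a \emph{safe invariant} if $\Phi(S\setminus Z)=S\setminus Z$. In this case $Z$ avoids $\goal$, \pR{} cannot leave $Z$, and \pS{} never has to. Thus $\safe\land Z\land Z'$ is a winning symbolic strategy for \pS{} from $Z$.

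\begin{definition}[Bounded family]
A \emph{template} $X$ is a formula over the state variables and a tuple of parameters. Its \emph{instances} are the sets $X_e\subseteq S$ obtained by substituting values $e\in\D^d$ for the parameters. A family of sets is \emph{bounded} if all its members are instances of one template.
\end{definition}

Finitely many templates can be merged using a selector parameter, so every finite family of definable sets is bounded. In NRA, a family is bounded exactly if its members are described by a bounded number of polynomials of bounded degree, with arbitrary real coefficients. In LRA and LIA, the members are described by a bounded number of inequalities whose linear parts come from a finite set, together with congruences of bounded modulus in LIA. To allow arbitrary slopes in an LRA game, one can read it as an NRA game.

\section{Subgoal Chains}

In the terminology of~\cite{Baier}, the moves into a set $U\subseteq W$ form a \emph{sufficient subgoal}, and $\cpre(U)$ is where \pR{} can enforce it. The moves that leave a safe invariant form a \emph{necessary subgoal} that \pR{} can enforce nowhere. We combine the two notions as follows.

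\begin{definition}[Chain, certificate]
A \emph{subgoal chain} is a sequence $(X_\alpha)_{\alpha<\gamma}$ of sets, indexed by an ordinal and increasing under $\subseteq$, such that $X_\beta\subseteq\Phi(\bigcup_{\alpha<\beta}X_\alpha)$ for all $\beta<\gamma$. A \emph{bounded certificate} for $\G$ consists of a subgoal chain and a safe invariant $Z$ that together form a bounded family and satisfy $\init\subseteq Z\cup\bigcup_\alpha X_\alpha$.
\end{definition}

A bounded certificate is in general an infinite object. We next describe the finite objects that replace it. An \emph{operator} is a monotone map $\Gamma$ on the subsets of $S$ that satisfies $U\subseteq\Gamma(U)$ and is given by an $\LL$-formula with a predicate symbol for $U$. For a template $X$, the relation $X_f\subseteq\Gamma(X_e)$ between parameters is then definable. We write $\Gamma\Delta$ for $\Gamma\circ\Delta$.

\begin{definition}[Sweep]
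Let $\Delta$ be an operator and $Y_{b,t}$ a template with last parameter $t$. A triple $(b,\eps,t)$ over $\D$ with $0<\eps\le1$ and $t\ge0$ is \emph{admissible} for $U$ if $Y_{b,0}\subseteq U$ and
\[
Y_{b,\tau}\subseteq\Delta\big(Y_{b,\max(0,\tau-\eps)}\big)\quad\text{for all }\tau\in\D\text{ with }0\le\tau\le t.
\]
The operator $\sweep(Y,\Delta)$ maps $U$ to the union of $U$ and all sets $\Delta(Y_{b,t})$ with $(b,\eps,t)$ admissible for $U$. An operator is \emph{generated} if it is obtained from $\Phi$ by finitely many compositions and sweeps.
\end{definition}

A sweep is monotone in both $U$ and $\Delta$. To show that sweeps are sound, and to obtain strategies, we use lexicographic ranks. A \emph{rank} of length $k$ is a tuple $m$ of $k$ pairs $(\eps,t)\in\D^2$ with $0<\eps\le1$ and $t\ge0$. We write $m'\prec m$ if $m'\ne m$ and the first differing pairs satisfy $\eps'=\eps$ and $t'\le t-\eps$. This is a definable strict partial order. A \emph{ranking over $U$} is a relation $\rho(s,m)$ between states and ranks of a fixed length such that
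\[
\rho(s,m)\ \Longrightarrow\ s\in\Phi\big(U\cup\{s'\mid\exists m'\prec m.\ \rho(s',m')\}\big).
\]
Its \emph{domain} is $\{s\mid\exists m.\,\rho(s,m)\}$. A state may have many ranks.

\begin{lemma}\label{lem:rank}
For every generated operator $\Gamma$ one can compute a formula $\rho_\Gamma(U;s,m)$ that, for every $U$, defines a ranking over $U$ with domain $\Gamma(U)$.
\end{lemma}
\begin{proof}
For $\Phi$, give every state of $\Phi(U)$ the empty rank. For $\Gamma_2\Gamma_1$, pad the ranks to equal length. Prefix the ranks of $\rho_{\Gamma_1}(U;\cdot,\cdot)$ by $(1,0)$ and those of $\rho_{\Gamma_2}(\Gamma_1(U);\cdot,\cdot)$ by $(1,1)$.

For $\sweep(Y,\Delta)$, give the states of $U$ every rank. For each admissible $(b,\eps,t)$, put $t^+=0$ if $t=0$ and $t^+=t+\eps$ otherwise, and prefix the ranks of $\rho_\Delta(Y_{b,t};\cdot,\cdot)$ by $(\eps,t^+)$. We must check that every state of $Y_{b,t}$ lies in $U$ or has a rank with a smaller prefix. If $t=0$, then $Y_{b,t}\subseteq U$. Otherwise $Y_{b,t}\subseteq\Delta(Y_{b,\tau})$ for $\tau=\max(0,t-\eps)$. The triple $(b,\eps,\tau)$ is admissible, and $\tau^+\le t=t^+-\eps$. \qed
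\end{proof}

\begin{lemma}\label{lem:sound}
The domain of a definable ranking over $\emptyset$ is contained in $W$ and is the union of a bounded subgoal chain.
\end{lemma}
\begin{proof}
Replace each pair $(\eps,t)$ of a rank $m$ by $(j,\lceil jt\rceil)$, where $j=\lceil1/\eps\rceil$, and call the result $\hat m\in\N^{2k}$. Since $j\eps\ge1$, the relation $m'\prec m$ implies $\hat m'<_{\mathrm{lex}}\hat m$. In particular, $\prec$ is well-founded. Let $\rk(s)$ be the least $\hat m$ with $\rho(s,m)$. Applying the ranking condition to such an $m$ shows that
\[
s\in\goal\cup\cpre(\{s'\mid\rk(s')<_{\mathrm{lex}}\rk(s)\}).
\]
So \pR{} wins by decreasing $\rk$, and the sets $\{s\mid\rk(s)\le_{\mathrm{lex}}n\}$, for $n\in\N^{2k}$, form a subgoal chain. For fixed $n$, the condition $\hat m\le_{\mathrm{lex}}n$ is a Boolean combination of at most $4k$ comparisons of components of $m$ with constants, such as $\eps\ge1/j$ and $t\le i/j$. Hence the chain is bounded. \qed
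\end{proof}

\begin{remark}[Strategies]\label{rem:strategies}
The strategy that decreases $\rk$ is memoryless. In LIA it is definable, so it is a symbolic strategy in the sense of~\cite{Baier}. In the other logics, a definable winning strategy is obtained by storing a $\prec$-minimal rank $m$ of the current state in $2k$ registers. \pR{} moves to a state with a rank $m'\prec m$, and after each move of either player stores a minimal such $m'$. Proposition~\ref{prop:ticket} shows that in LRA and NRA definable strategies cannot do without memory.
\end{remark}

\section{Compressing Subgoal Chains}\label{sec:compress}

In this section $\Phi$ may be any operator. Chains and generated operators are defined from it as before.

\begin{theorem}[Compression]\label{thm:compress}
For every template $X$ there is a generated operator $\Omega$ such that every subgoal chain of instances of $X$ is contained in $\Omega(\emptyset)$.
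\end{theorem}

The induction needs a more flexible notion of chain. Let $\Gamma$ be an operator. A nonempty sequence $(e_\alpha)_{\alpha<\gamma}$ of parameters of $X$ is a \emph{$\Gamma$-sequence} if, writing $X_\alpha$ for $X_{e_\alpha}$, all $\alpha<\beta<\gamma$ satisfy
\[
\text{(F)}\quad X_\beta\subseteq\Gamma\Big(\bigcup_{\alpha\le\delta<\beta}X_\delta\Big),
\qquad\qquad
\text{(B)}\quad X_\alpha\subseteq\Gamma(X_\beta).
\]
Every nonempty interval of a $\Gamma$-sequence is a $\Gamma$-sequence. An operator $\Omega$ \emph{covers} the sequence if $\bigcup_\alpha X_\alpha\subseteq\Omega(X_0)$.

\begin{proposition}\label{prop:cover}
For every template and every generated $\Gamma$, some generated operator covers all $\Gamma$-sequences.
\end{proposition}

A nonempty subgoal chain of instances of $X$ gives a $\Phi$-sequence with $X_0\subseteq\Phi(\emptyset)$. Theorem~\ref{thm:compress} therefore follows by composing the covering operator with $\Phi$. To prove the proposition, we split the parameter space into finitely many parts. The next lemma, a transfinite version of state elimination for automata, reassembles them.

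\begin{lemma}[Gluing]\label{lem:glue}
Let $V,V'$ be sets of parameters. Suppose that $\Omega$ covers all $\Gamma$-sequences in $V$, and put $\Gamma_1=\Gamma\Omega\Gamma^2$. If $\Omega'$ covers all $\Gamma_1$-sequences in $V'$, then $\Gamma_1\Omega'\Gamma_1$ covers all $\Gamma$-sequences in $V\cup V'$.
\end{lemma}
\begin{proof}
Take a $\Gamma$-sequence of length $\gamma$ in $V\cup V'$, and call $\alpha$ \emph{marked} if $e_\alpha\in V'$. We may assume that some index is marked. Let $\alpha$ be marked, let $\alpha<\beta\le\gamma$, and let $U$ be the union of the $X_\delta$ with $\delta\in[\alpha,\beta)$ marked. We claim that
\begin{equation}\label{eq:glue}
\bigcup_{\alpha\le\delta<\beta}X_\delta\subseteq\Omega\Gamma^2(U).
\end{equation}
If $\delta$ is at most some marked index below $\beta$, then $X_\delta\subseteq\Gamma(U)$ by (B). The remaining indices, if any, form an unmarked interval $[\eta,\beta)$. By (F) we have $X_\eta\subseteq\Gamma^2(U)$, and $\Omega$ covers this interval. This proves~\eqref{eq:glue}.

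By~\eqref{eq:glue}, (F) and (B), the marked subsequence is a $\Gamma_1$-sequence. Let $\alpha_0$ be its first index. All earlier sets lie in $\Omega(X_0)$, so $X_{\alpha_0}\subseteq\Gamma_1(X_0)$. Hence all marked sets lie in $\Omega'\Gamma_1(X_0)$. Now apply~\eqref{eq:glue} with $\alpha=\alpha_0$ and $\beta=\gamma$. \qed
\end{proof}

We prove Proposition~\ref{prop:cover} here for LRA and NRA. The integer and mixed cases need a different argument, which is given in the appendix. We use three facts about o-minimal expansions of ordered groups~\cite[Chapters 3, 4 and 6]{vdD}.
\begin{enumerate}
\item A nonempty definable set $B$ satisfies $\dim(\overline B\setminus B)<\dim B$.
\item The domain of a definable function $r(a,e)$ splits into finitely many cells on which $r$ is continuous. The nonempty fibres $C_a$ of a cell $C$ are cells.
\item Any two points of a cell are joined within it by a continuous definable path on an interval $[0,\ell]$.
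\end{enumerate}
Parameters are allowed in these statements. They also hold in elementary extensions. By compactness, the paths for all fibres of a cell and all pairs of endpoints can thus be taken from one definable family.

\begin{proof}[of Proposition~\ref{prop:cover} for LRA and NRA]
Fix $X$ and $\Gamma$. We show by induction on $d$ that, for every definable family $(V_a)$ of parameter sets of dimension at most $d$, one generated operator covers every $\Gamma$-sequence that lies in some $V_a$. For $d=-1$ the sets are empty.

For $d\ge0$ and $e\in V_a$, put
\[
L_a(e)=\{f\in V_a\mid X_f\subseteq\Gamma(X_e)\},\qquad
\partial_a(e)=L_a(e)\cap\overline{V_a\setminus L_a(e)}.
\]
By Fact~1, the sets $\partial_a(e)$ form a definable family of dimension less than $d$. Let $\Omega$ be the operator that the induction hypothesis gives for this family, and put $\Delta=\Gamma^2\Omega$. Call $e\in V_a$ \emph{free} if $X_f\subseteq\Delta(X_e)$ for all $f\in V_a$ sufficiently close to $e$.

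\smallskip\noindent\emph{Non-free points.}
Consider a $\Gamma$-sequence of non-free points of $V_a$. We show by induction on $\beta$ that
\begin{equation}\label{eq:boundary}
e_\alpha\in\partial_a(e_\beta)\quad\text{for all }\alpha\le\beta.
\end{equation}
For $\alpha\le\delta<\beta$, the interval $[\alpha,\delta]$ of the sequence lies in $\partial_a(e_\delta)$, so $X_\delta\subseteq\Omega(X_\alpha)$. By (F), $X_\beta\subseteq\Gamma\Omega(X_\alpha)$, and this also holds if $\alpha=\beta$. Consequently every $f\in L_a(e_\beta)$ satisfies $X_f\subseteq\Delta(X_\alpha)$. Since $e_\alpha$ is not free, $L_a(e_\beta)$ contains no neighbourhood of $e_\alpha$ in $V_a$. It does contain $e_\alpha$, by (B) if $\alpha<\beta$ and trivially otherwise. This proves~\eqref{eq:boundary}. Thus $\Omega$ covers every interval $[0,\beta]$, and hence the whole sequence.

\smallskip\noindent\emph{Free points.}
For free $e\in V_a$, let $r(a,e)>0$ be the supremum of all $r\le1$ such that $X_f\subseteq\Delta(X_e)$ whenever $f\in V_a$ and $\|f-e\|_\infty<r$. Split the domain of $r$ into cells as in Fact~2. Fix a cell $C$ and a definable family $(p_b)$ of paths for its fibres. Put $Y_{b,t}=X_{p_b(t)}$, taken to be empty where $p_b$ is undefined, and $\Theta=\sweep(Y,\Delta)$.

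Let $p_b\colon[0,\ell]\to C_a$ join $e$ to $f$. On this compact path $r$ has a positive minimum $r_0$. By uniform continuity there is $\eps\in(0,1]$ such that $|t-t'|\le\eps$ implies $\|p_b(t)-p_b(t')\|_\infty<r_0$. Then $(b,\eps,\ell)$ is admissible for $X_e$, so $X_f\subseteq\Theta(X_e)$. Therefore $\Theta$ covers every $\Gamma'$-sequence in a fibre $C_a$, for every operator $\Gamma'$.

Finally, start with the non-free points and add the cells one at a time by Lemma~\ref{lem:glue}. The resulting operator does not depend on $a$. \qed
\end{proof}

\section{Game Solving with Bounded Subgoals}

\subsection{The Algorithm}

Algorithm~\ref{alg} maintains a generated operator for \pR{} and a safe invariant for \pS. Both are built from a growing pool of templates. The pool is fed by an effective enumeration $T_1,T_2,\dots$ of all templates and by a finite set $\operatorname{Abstract}(\varphi)$ of templates obtained from an interpolant $\varphi$ and its negation by turning constants into parameters. Interpolants only guide the search, and nothing below depends on them. Dummy parameters ensure that every template has a last parameter. Each step is effective by quantifier elimination.

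\begin{algorithm}[t]
\caption{$\operatorname{Solve}(\G)$}\label{alg}
\DontPrintSemicolon
$\Gamma\leftarrow\Phi$;\quad $Z\leftarrow\emptyset$;\quad $\mathcal P\leftarrow\emptyset$\;
\For{$k=1,2,\dots$}{
 $A\leftarrow\Gamma(\emptyset)$;\quad $I\leftarrow\init\land\lnot A\land\lnot Z$\;
 \If{$I$ is unsatisfiable}{\KwRet{$\init\land A,\ \ \rho_\Gamma(\emptyset;\cdot,\cdot),\ \ \safe\land Z\land Z'$}}
 $\varphi\leftarrow\operatorname{Interpolate}(I,A)$\;
 $\mathcal P\leftarrow\mathcal P\cup\operatorname{Abstract}(\varphi)\cup\{T_k\}$\;
 $Z\leftarrow\bigcup\{Y_e\mid Y\in\mathcal P,\ Y_e\text{ is a safe invariant}\}$\;
 $\Gamma\leftarrow\sweep(Y^1,\Gamma)\cdots\sweep(Y^p,\Gamma)\,\Gamma^2$, where $\mathcal P=\{Y^1,\dots,Y^p\}$\;
}
\end{algorithm}

\begin{theorem}[Correctness and termination]\label{thm:main}
For every game $\G$ and every interpolation procedure the following hold.
\begin{enumerate}
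\item If $\operatorname{Solve}(\G)$ returns $(R,\rho,\mathfrak S)$, then $R=\init\cap W$. The strategies that Remark~\ref{rem:strategies} derives from $\rho$ win for \pR{} from $R$, and $\mathfrak S$ wins for \pS{} from $\init\setminus R$.
\item $\operatorname{Solve}(\G)$ terminates if and only if $\G$ has a bounded certificate.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:rank} and~\ref{lem:sound}, $A$ is always the domain of a definable ranking, is contained in $W$, and is the union of a bounded chain. The set $Z$ is definable. It is a safe invariant, because monotonicity of $\Phi$ makes safe invariants closed under unions. On termination $\init\subseteq A\cup Z$. This proves (1) and the ``only if'' part of (2).

Suppose that $\G$ has a bounded certificate and the algorithm runs forever. The operators $\Gamma$ increase pointwise, and every generated operator is eventually pointwise contained in $\Gamma$. This follows by structural induction, since $\Gamma$ is squared in each round, every template eventually belongs to $\mathcal P$, and sweeps are monotone. By Theorem~\ref{thm:compress}, $A$ eventually contains the chain of the certificate. The invariant of the certificate is an instance of some $T_k$, so it is eventually contained in $Z$. Then $I$ is empty, a contradiction. \qed
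\end{proof}

\subsection{Classes with Guaranteed Termination}

The next proposition, proved in the appendix, describes how far the algorithm of Baier et al.\ can go even with ideal interpolants.

\begin{proposition}\label{prop:source}
If the algorithm of~\cite{Baier} terminates on $\G$ for some choice of interpolants, then $\init\subseteq A_j\cup Z$ for some $j<\omega$ and some definable safe invariant~$Z$.
\end{proposition}

\begin{corollary}\label{cor:cases}
For every interpolation procedure, $\operatorname{Solve}(\G)$ terminates in each of the following cases.
\begin{enumerate}
\item The algorithm of~\cite{Baier} terminates on $\G$ for some choice of interpolants.
\item The attractor stages $A_\alpha$ form a bounded family.
\item Every \pS{} state has finitely many successors, and the finite stages $(A_j)_{j<\omega}$ form a bounded family.
\item $\G$ has a finite bisimulation quotient.
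\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), take the chain $A_0,\dots,A_j$ and the invariant from Proposition~\ref{prop:source}. In case (2), $W$ is itself a stage, so the stages and $S\setminus W$ form a bounded certificate. In case (3), finite branching gives $W=\bigcup_{j<\omega}A_j$. By Theorem~\ref{thm:compress} and Lemmas~\ref{lem:rank} and~\ref{lem:sound}, $W=\Omega(\emptyset)$ for some generated $\Omega$. Hence $S\setminus W$ is definable, and we again have a bounded certificate. In case (4), the finite stages are definable and are unions of bisimulation classes. They stabilize after finitely many steps, so (2) applies. \qed
\end{proof}

\begin{remark}[Arbitrary interpolants]
The algorithm of~\cite{Baier} does need an assumption on interpolants. Let \pR{} move from each integer $x\ge0$ to $x+1$ or $-1$, with initial state $0$ and goal $-1$. The bisimulation quotient is finite. If the weakest interpolant is always returned, the $k$-th nested post-game has initial states $k$ and $-1$, and the recursion never ends.
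\end{remark}

\subsection{Parity Games}

Let $F_0(U_1,\dots,U_n)\subseteq S$ be given by a formula that is positive in the set variables. For $\sigma_i\in\{\mu,\nu\}$, put
\[
F_i(U_{i+1},\dots,U_n)=\sigma_iU_i.\ F_{i-1}(U_i,\dots,U_n).
\]
The winning regions of a parity game with a definable arena and finitely many definable priority classes have the form $F_n$~\cite{EJ,Walukiewicz}.

We call a tuple of sets \emph{relevant} if it occurs in the evaluation of $F_n$. Formally, the empty tuple is relevant for $F_n$. If $\bar U$ is relevant for $F_i$, then $(B,\bar U)$ is relevant for $F_{i-1}$ for every stage $B$ of the transfinite iteration of $F_{i-1}(\cdot,\bar U)$. This iteration starts from $\emptyset$ for $\mu$ and from $S$ for $\nu$, and it includes limit stages.

\begin{theorem}\label{thm:parity}
There is a procedure that takes $F_0$ and $\sigma_1,\dots,\sigma_n$ and, if it terminates, returns a formula for $F_n$. It terminates whenever the sets occurring in relevant tuples form a bounded family.
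\end{theorem}

The proof is in the appendix. As before, the procedure is not given the template.

\section{Case Studies}\label{sec:cases}

\subsection{The Ticket Game}

The game of Section~\ref{sec:example} satisfies case (2) of Corollary~\ref{cor:cases}. All its states are winning for \pR, and no finite stage contains them all. By Proposition~\ref{prop:source}, the algorithm of~\cite{Baier} diverges on it. The game is also beyond every method that returns a memoryless strategy in LRA or NRA.

\begin{proposition}\label{prop:ticket}
No semialgebraic memoryless strategy, even a nondeterministic one, wins the ticket game from all states.
\end{proposition}
\begin{proof}
Suppose that there is one. For tickets $p,q$, write $p\to q$ if the strategy permits picking $q$ from the pair $(p,q)$ or from the pair $(q,p)$. Always $p\to q$ or $q\to p$. For $x,x'\ge1$, let $H(x,x')$ mean that $(x,y)\to(x',y')$ for all large $y$ and all $y'$ that are large relative to $y$. A semialgebraic subset of $\R$ contains or avoids a ray $(c,\infty)$. So if $H(x,x')$ fails, then $(x',y')\to(x,y)$ for all large $y$ and all $y'$ that are large relative to $y$.

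There is no infinite $H$-path $x_0,x_1,\dots$. Otherwise a rapidly increasing sequence $(y_i)$ would satisfy $(x_i,y_i-1)\to(x_{i+1},y_{i+1})$, and the strategy would permit an infinite play that avoids the goal.

Let $g(x)$ be the minimum of $1$ and the distance from $x$ to $\{x'\mid H(x,x')\}$. If $g$ vanished on an open interval, that interval would contain an infinite $H$-path. Being semialgebraic, $g$ is therefore positive and continuous on some interval $[c,c+1]$ with $c\ge1$. Choose $n$ such that $g>1/n$ there, and put $x_i=c+i/n$ for $0\le i\le n$. Then $H(x_{i+1},x_i)$ fails for every $i<n$. Choosing $y_n,y_{n-1},\dots,y_0$ large in this order, we obtain $(x_i,y_i-1)\to(x_{i+1},y_{i+1})$ for all $i<n$. Finally, the clerk advances $(c+1,y_n)$ to $(c,y_0)$ and offers this ticket twice. The strategy thus permits a cycle that avoids the goal, a contradiction. \qed
\end{proof}

\subsection{Counter Machines}

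Case (3) of Corollary~\ref{cor:cases} fails for every algorithm if the stages may grow logarithmically.

\begin{proposition}
In LIA and in LRA, it is undecidable whether $\init\cap W\ne\emptyset$, even for games in which \pS{} has no moves and each finite stage $A_j$ is a union of at most $1+\log_2(j+1)$ segments parallel to one coordinate axis.
\end{proposition}
\begin{proof}
Take a deterministic two-counter machine with run $c_0,c_1,\dots$. The \pR{} states are the triples $(c,n,i)$, where $c$ is a configuration and $0\le i\le n$. The goal is $(c_0,1,0)$. \pR{} may decrease $i$ by at most $1$, and may move from $(c',2n,0)$ to $(c,n,n)$ if $c'$ is the successor of $c$. The stages fill the segments $\{(c_h,2^h,i)\mid0\le i\le2^h\}$ one after another, and the $h$-th is first met at stage $2^h-1+h$. Let $\init$ consist of the states whose configuration is halting. Then $\init$ meets $W$ exactly if the machine halts. \qed
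\end{proof}

\section{Conclusion}

For games over the usual decidable arithmetics, termination of subgoal-based solving does not require a finite quotient or well-behaved interpolants. A bound on the size of the subgoals suffices, and for our algorithm it is also necessary. The reason is that every bounded chain, of any ordinal length, lies in the domain of one definable ranking.

The operators in our proof are nested deeply, and Algorithm~\ref{alg} finds them by enumeration. It remains open how large they must be in terms of the game and the template, and whether pattern inference as in~\cite{MD} can replace enumeration without losing the guarantee.

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:cover} for LIA}

We use induction on the number $d$ of parameters, for all templates and all generated $\Gamma$ at once. For $d=0$ every sequence is constant. Let $d\ge1$.

Write $L(f,e)$ for $X_f\subseteq\Gamma(X_e)$ and $e\leadsto f$ for $X_f\subseteq\Gamma^2(X_e)$. By quantifier elimination, $L$ is a Boolean combination of congruences and of finitely many \emph{atoms} $\ell_h(f)\le\lambda_h(e)$, where $\ell_h$ is linear and $\lambda_h$ is affine. Let $q$ be the number of sets of $d$ atoms whose forms $\ell_h$ are linearly independent. A \emph{$K$-cube} is an integer translate of $\{-K,\dots,K\}^d$.

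Let $P_K(e,f)$ mean that some $\leadsto$-path from $e$ to $f$, possibly of length zero, lies in a union of $q+2$ $K$-cubes. After removing loops, such a path has fewer than $M_K=(q+2)(2K+1)^d$ steps. So $P_K(e,f)$ implies $X_f\subseteq\Gamma^{2M_K}(X_e)$.

\medskip\noindent\emph{Step 1: There is $N\ge1$ such that $L$ and all $P_K$ are Boolean combinations of linear inequalities and congruences modulo $N$.}
Write $\leadsto$ as a finite disjunction of systems of inequalities and congruences modulo some $N_0$. A loop-free path in cubes with centres $y=(y_1,\dots,y_{q+2})$ is described by a sequence of pairs, each consisting of the index of a centre and an offset. For each $K$ there are finitely many such sequences. Fix one, together with a disjunct for each step and the residue $\kappa$ of $y$ modulo $N_0$.

The congruences are now decided. Each remaining constraint bounds a linear form in two of the centres by a constant. These forms come from a finite set independent of $K$, and for each form only the strongest bound matters. Hence $P_K$ is a finite union of relations
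\[
\exists y.\ By\le b\ \land\ y\equiv\kappa\!\!\pmod{N_0}\ \land\ e=y_i+v\ \land\ f=y_j+v',
\]
where $(B,\kappa,i,j)$ ranges over a finite set independent of $K$. Eliminate the quantifiers from these finitely many formulas, treating $b,v,v'$ as free variables. Let $N$ be a common multiple of the resulting moduli and those of $L$. Substituting numbers for $b,v,v'$ creates no new moduli.

\medskip\noindent\emph{Step 2: Choice of $K$.}
For each set of atoms whose forms have rank less than $d$, including the empty set, fix a primitive vector of $\Z^d$ in their common kernel. Let $\mathcal U$ be the finite set of these vectors, and let $c$ bound all $|\ell_h(Nu)|$ with $u\in\mathcal U$. Call an atom \emph{tight} at $(f,e)$ if $|\ell_h(f)-\lambda_h(e)|\le c$.

If the tight forms have rank less than $d$, then for some $u\in\mathcal U$, replacing $f$ by $f\pm Nu$ changes no atom and no congruence of $L$. Otherwise $f$ lies near the solution $z$ of one of $q$ nonsingular systems of equations $\ell_h(z)=\lambda_h(e)$, at a distance bounded independently of $e$. We can therefore fix $K$ and, for every $e$, a union $B(e)$ of at most $q$ $K$-cubes such that
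\begin{equation}\label{eq:vertex}
L(f,e),\ f\notin B(e)\ \Longrightarrow\ L(f+Nu,e)\land L(f-Nu,e)\text{ for some }u\in\mathcal U.
\end{equation}
This choice is not circular, because $N$ does not depend on $K$. Put $\Delta=\Gamma^{2M_K}$. Call $e$ \emph{$u$-free} if $P_K(e,e+Nu)$ and $P_K(e,e-Nu)$, and \emph{free} if it is $u$-free for some $u\in\mathcal U$.

\medskip\noindent\emph{Step 3: $\Delta$ covers every $\Gamma$-sequence of non-free points.}
We show by induction on $\beta$ that $P_K(e_\alpha,e_\beta)$ and $e_\alpha\in B(e_\beta)$ for all $\alpha\le\beta$.

For $\delta<\beta$, the set $\{e_\xi\mid\xi\le\delta\}$ lies in $B(e_\delta)$ and so has at most $q(2K+1)^d$ elements. Thus, for $0<\eta\le\beta$, the set $\{e_\xi\mid\xi<\eta\}$ equals $\{e_\xi\mid\xi\le\delta\}$ for all sufficiently large $\delta<\eta$. For these $\delta$, (B) and (F) give $e_\delta\leadsto e_\eta$. If $\eta>\alpha$, we may take $\delta\ge\alpha$.

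Descending from $\beta$ in this way yields a finite $\leadsto$-path from $e_\alpha$ to $e_\beta$. Its points other than $e_\beta$ lie in $B(e_\delta)$ for a single $\delta<\beta$. So it lies in $q+1$ cubes, and $P_K(e_\alpha,e_\beta)$ holds. Adding one step gives $P_K(e_\alpha,f)$ for every $f$ with $L(f,e_\beta)$. We have $L(e_\alpha,e_\beta)$, so if $e_\alpha\notin B(e_\beta)$, then~\eqref{eq:vertex} would make $e_\alpha$ free. This completes the induction, and the case $\alpha=0$ proves the claim.

\medskip\noindent\emph{Step 4: Free points.}
By Step~1, the $u$-free points form a finite union of \emph{pieces}, each the intersection of a convex polyhedron with a coset of $N\Z^d$. Fix a piece $C$ and a linear map $\pi\colon\Z^d\to\Z^{d-1}$ with kernel $\Z u$. If $e,f\in C$ and $\pi(e)=\pi(f)$, then $f=e+\sigma tNu$ with $\sigma=\pm1$ and $t\in\N$. By convexity, all points $e+\sigma\tau Nu$ with $\tau\in\{0,\dots,t\}$ lie in $C$ and are $u$-free. Hence $X_f\subseteq\Theta(X_e)$, where $\Theta=\sweep(Y,\Delta)$ and $Y_{(e,\sigma),t}=X_{e+\sigma tNu}$.

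Define a template with $d-1$ parameters by
\[
\widetilde X_g=\bigcup\{X_e\mid e\in C,\ \pi(e)=g\}.
\]
Then $X_e\subseteq\widetilde X_{\pi(e)}\subseteq\Theta(X_e)$ for $e\in C$. So, for any generated $\Gamma'$, the image under $\pi$ of a $\Gamma'$-sequence in $C$ is a $\Theta\Gamma'$-sequence for $\widetilde X$. By induction, some generated $\widetilde\Omega$ covers all these images. Then $\widetilde\Omega\Theta$ covers all $\Gamma'$-sequences in $C$.

Starting from Step~3, add the finitely many pieces by Lemma~\ref{lem:glue}. \qed

\subsection*{Proof of Proposition~\ref{prop:cover} for LIRA}

Splitting parameters into integer and fractional parts, we may assume that the sequences lie in $E=\Z^d\times[0,1)^{d'}$. Every LIRA-definable subset of a space of this form is a finite union of products of an LIA-definable set and an LRA-definable set~\cite{BFL}. We follow the preceding proof, by induction on $d+d'$.

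The relation $L$ now has integer atoms, congruences, and real atoms on the fractional parts. We include among the real atoms those that confine $f$ to $E$. A $K$-cube is now the product of an integer $K$-cube with a single point of $[0,1)^{d'}$, so it is still finite. The number $q$ counts the choices of $d$ independent integer atoms and $d'$ independent real atoms. Since $\leadsto$ is a finite union of products, so is $P_K$. Step~1 applies to the integer factors and gives $N$.

In Step~2, call a real atom tight if it holds with equality. If the tight real forms have rank less than $d'$, then $f+tv\in E$ and $L(f+tv,e)$ for all small $|t|$, where $v\ne0$ is a rational vector in their kernel, taken from a fixed finite set. Otherwise $d'$ of them determine the fractional part of $f$. So~\eqref{eq:vertex} holds with this additional alternative.

Accordingly, we also count $e$ as free if it is \emph{$v$-free} for one of these vectors, meaning that $e+tv\in E$ and $X_{e+tv}\subseteq\Delta(X_e)$ for all small $|t|$. Step~3 is unchanged. Step~4 handles the $u$-free points, with an LRA-definable factor added to each piece, $\pi$ acting only on the integer part, and $Y_{(e,\sigma),t}=X_{e+\sigma\lfloor t\rfloor Nu}$.

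For a $v$-free point, let $r(e)$ be the supremum of all $r\le1/2$ such that the defining condition holds for $|t|<r$. The graph of $r$ is a finite union of products. Hence the $v$-free points split into finitely many products $C$ whose real factor is convex and on which $r$ is a continuous function of the fractional part alone. If $e,f\in C$ differ by a multiple of $v$, then $r$ has a positive minimum on the segment between them. Thus $X_f\subseteq\Theta(X_e)$ for $\Theta=\sweep(Y,\Delta)$ with $Y_{(e,\sigma),t}=X_{e+\sigma tv}$. Let $\pi$ project the fractional part along $v$ and rescale the image into $[0,1)^{d'-1}$. The second paragraph of Step~4 applies to this $\pi$, and Lemma~\ref{lem:glue} finishes the proof. \qed

\subsection*{Proof of Proposition~\ref{prop:source}}

We first recall the algorithm of~\cite{Baier}. A set $F$ of moves is \emph{enforceable} at a state if the state has a move in $F$ and either belongs to \pR{} or has no other moves. Put $I=\init\setminus\goal$. In the first three cases below, the algorithm returns $R=\init\cap\goal$.
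\begin{enumerate}
\item It stops if $I$ is empty.
\item Otherwise it picks an interpolant $\varphi\supseteq\goal$ disjoint from $I$. Let $C$ be the moves from $\lnot\varphi$ into $\varphi$. It stops if $C$ is nowhere enforceable.
\item Otherwise it solves the \emph{post-game}, whose initial states are the targets of $C$ and which keeps only the moves starting in $\varphi$. Let $R_{post}$ be the result and $F$ the moves of $C$ into $R_{post}$. It stops if $F$ is nowhere enforceable.
\item Otherwise, if some move leads from $\varphi\setminus\goal$ to $\lnot\varphi$, it adds all moves into $\goal$ to $F$. In either case it then solves the \emph{pre-game}, which starts in $I$, omits the moves in $F$, and has as its goal the states at which $F$ is enforceable. It returns $R=(\init\cap\goal)\cup R_{pre}$.
\end{enumerate}
We show by induction on the recursion that $R\subseteq A_j$ for some finite $j$, and that $\init\setminus R$ lies in a definable safe invariant $Z$. Let $Z_{post}$ and $Z_{pre}$ be the invariants obtained for the recursive calls.

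In cases 1--3 we have $R\subseteq A_0$. Take $Z=\emptyset$ in case~1 and $Z=\lnot\varphi$ in case~2. In case~3 take $Z=\lnot\varphi\cup Z_{post}$. A move from $\lnot\varphi$ that leaves $Z$ belongs to $F$, which is nowhere enforceable. The states of $Z_{post}\cap\varphi$ have the same moves in both games. So $Z$ is a safe invariant.

In case~4, the attractor stages of the post-game are contained in those of $\G$. Hence all moves in $F$ end in $A_j$ for some finite $j$. By induction on $i$, the $i$-th stage of the pre-game lies in $A_{j+1+i}$. This gives the claim about $R$.

Since $F$ is not enforceable anywhere in $Z_{pre}$, \pS{} can keep a play of $\G$ inside $Z_{pre}$ while avoiding $F$. If the moves into $\goal$ were added to $F$, take $Z=Z_{pre}\setminus\goal$. Otherwise take
\[
Z=(Z_{pre}\setminus\varphi)\cup(Z_{post}\cap\varphi).
\]
This is a safe invariant because the moves in $C\setminus F$ end in $Z_{post}\cap\varphi$, and no move from there leaves $\varphi$. In both subcases $Z$ contains $I\setminus R_{pre}$. \qed

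\subsection*{Proof of Theorem~\ref{thm:parity}}

We define effectively enumerable classes $\mathcal A_i$ of monotone, first-order definable functions that lie pointwise below $F_i$. Let $\mathcal A_0=\{F_0\}$.

If $\sigma_i=\nu$, then $\mathcal A_i$ contains, for every $G\in\mathcal A_{i-1}$ and every template $Y$, the function
\[
\bar U\mapsto\bigcup\{Y_b\mid Y_b\subseteq G(Y_b,\bar U)\}.
\]
It lies below $F_i$ by the Knaster--Tarski theorem.

If $\sigma_i=\mu$, take $G\in\mathcal A_{i-1}$ and put $\Phi_{\bar U}(U)=U\cup G(U,\bar U)$. For every expression $\Omega$ built from a base symbol by compositions and sweeps, $\mathcal A_i$ contains $\bar U\mapsto\Omega[\Phi_{\bar U}](\emptyset)$, where the brackets give the value of the base symbol. The set $F_i(\bar U)$ is a fixed point of $\Phi_{\bar U}$. Compositions and sweeps preserve the property of fixing a given set; for a sweep, use induction on $\lceil t/\eps\rceil$. So this function also lies below $F_i$.

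Now suppose that all sets in relevant tuples are instances of a template $X$. We show by induction that some $G_i\in\mathcal A_i$ agrees with $F_i$ on all tuples relevant for $F_i$. If $\sigma_i=\nu$, take $G=G_{i-1}$ and $Y=X$. This works because the greatest fixed point is itself a stage of the iteration.

If $\sigma_i=\mu$, take $G=G_{i-1}$, and write $\bar U_a$ for the tuple of instances of $X$ with parameters $a$. When $\bar U_a$ is relevant, the stages $B_\alpha$ of the iteration form a chain for $\Phi_{\bar U_a}$. Consider the space of pairs $(a,s)$ and the operator that acts on the fibre over $a$ as $\Phi_{\bar U_a}$. Apply Theorem~\ref{thm:compress} to this operator and the template $\{a\}\times X_e$. We obtain one generated $\Omega$ such that $\Omega(\emptyset)$ contains all the chains $(\{a\}\times B_\alpha)_\alpha$.

Form an expression $\Omega'$ over $S$ by replacing each template in $\Omega$ with the template of its fibres, with $a$ as an additional leading parameter. By structural induction, the fibre of $\Omega(U)$ over $a$ lies in $\Omega'[\Phi_{\bar U_a}](U^a)$, where $U^a$ is the fibre of $U$. Indeed, the inclusions that make a triple admissible hold in each fibre. So $G_i(\bar U)=\Omega'[\Phi_{\bar U}](\emptyset)$ has the required property.

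Thus $\mathcal A_n$ is an enumerable class of definable subsets of $F_n$ that contains $F_n$ itself. The complement of $F_n$ is the value of the dual expression, whose relevant tuples consist of the complementary sets. The same construction applies to it. Enumerate pairs from the two classes until their union is $S$, and return the first component. \qed

\end{document}
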